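\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}

\title{Orientational order in the plaquette orbital model\\ by counting powers of the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of M.~Biskup and R.~Koteck\'y that the classical plaquette orbital model with equal couplings has orientational long-range order at low temperatures. The original proof computes a spin-wave free energy and controls the harmonic approximation on blocks that grow with the inverse temperature~$\beta$. We replace this by a comparison of two exponents. Configurations aligned with a coordinate axis have weight at least of order $\beta^{-7/16}$ per site, while those bounded away from the axes have weight at most of order $\beta^{-1/2}$ per site. Since the ratio tends to zero, a Peierls argument applies on the original lattice. All assertions of the theorem follow, including the one about arbitrary ergodic Gibbs states, with an error on the torus that is exponentially small in its side.
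\end{abstract}

\section{Introduction}

Orbital degrees of freedom in transition-metal compounds are often modelled by spins whose interaction across an edge involves one component only, the component depending on the edge; see the review~\cite{NvdB}. The classical versions of these models tend to have a continuum of ground states that are not related by any symmetry. Whatever order they show at low temperatures must then be selected by thermal fluctuations. A rigorous approach to this selection, combining spin-wave calculations with chessboard estimates, was developed in~\cite{BCK,BCN}. This note concerns a model for which the spin-wave calculation turns out to be unnecessary.

\subsection{The plaquette orbital model}

Place a unit vector $\bS_\br=(S^x_\br,S^z_\br)\in\mathbb R^2$ at each site $\br$ of $\Z^2$. Give each edge $e$ a type $\alpha(e)\in\{x,z\}$: the edge from $(a,b)$ to $(a+1,b)$ has type $x$ if and only if $a$ is even, and the edge from $(a,b)$ to $(a,b+1)$ has type $x$ if and only if $b$ is even. The edges of type $\alpha$ then form vertex-disjoint unit squares, the \emph{$\alpha$-plaquettes}, which cover all sites. With equal couplings $J>0$ on the two types, the Hamiltonian is
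\begin{equation}\label{E:H}
\Hcal:=-J\sum_{e=\langle\br,\br'\rangle}S_\br^{\alpha(e)}S_{\br'}^{\alpha(e)}.
\end{equation}

Wenzel and Janke~\cite{WJ} introduced this model and observed an ordering transition in simulations. Biskup and Koteck\'y~\cite{BK} proved that, although every constant configuration is a ground state, at low temperatures most spins lie close to a common coordinate axis. Their proof, the only one we know of, diagonalizes the harmonic Hamiltonian around each ground state, analyzes the resulting determinant, bounds the anharmonic errors, and classifies configurations in blocks of side of order $\log\beta$. For the claim about arbitrary ergodic states it appeals to the forbidden-gap argument of~\cite{BK2}.

\subsection{Goals and outline}

Our aim is to prove the same theorem without these steps. The idea is as follows. A spin bounded away from both axes is confined by any one of its neighbors to a set of measure of order $\beta^{-1/2}$. Near the $x$-axis there is more room. Adding a common amount $t$ to the four $z$-components on a $z$-plaquette changes the $x$-components by only $O(t^2)$, which costs energy $O(t^4)$. So one degree of freedom in four has range $\beta^{-1/4}$, and the weight per site is $(\beta^{-1/4}\beta^{-3/2})^{1/4}=\beta^{-7/16}$. The gain is a power of $\beta$ at every site. Constant factors are therefore irrelevant, and the crudest bounds suffice.

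Counting quartic against quadratic modes is a familiar heuristic for frustrated magnets~\cite{CHS,MC}, and the use of reflection positivity to show that a wide energy well beats a narrow one goes back to Dobrushin and Shlosman~\cite{DS}. As in~\cite{BK}, our framework is the chessboard version of the Peierls argument~\cite{FL,FILS}. The passage from the torus to infinite volume follows an idea of~\cite{BK2}, in a form close to the infinite-volume chessboard estimate of Hadas and Peled~\cite[Sect.~3.2]{HP}. We prove everything we need from these sources. Only the ergodic theorem and textbook facts about Gibbs measures are quoted.

The theorem is stated in Sect.~\ref{S:results}. In Sect.~\ref{S:tech} we show that edges at which the order breaks down are rare, and in Sect.~\ref{S:proof} we deduce the theorem. Sect.~\ref{S:remarks} comments on the scope of the argument.

\section{Rigorous results}\label{S:results}

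For even $N\ge4$, let $\T_N$ be the torus obtained from the box $\Lambda_N:=\{0,\dots,N-1\}^2$, and let $\Hcal_N$ be the sum \eqref{E:H} over its edges. Write $\nu$ for the uniform probability measure on the unit circle. The torus measure $\mu_{N,\beta}$ is the probability measure proportional to $\e^{-\beta\Hcal_N}\prod_\br\nu(\dd\bS_\br)$. An infinite-volume Gibbs measure is one whose conditional law in each finite set, given the spins outside, has the same form, with the sum \eqref{E:H} taken over the edges that meet the set. The terms \emph{translation-invariant} and \emph{ergodic} refer to shifts by $(2\Z)^2$.

\begin{theorem}[{\cite[Theorem~2.3]{BK}}]\label{T:main}
Let $J>0$ and $\delta\in(0,1)$. There is $\beta_0<\infty$ such that the following holds for all $\beta\ge\beta_0$.
\begin{enumerate}
\item[(1)] For every even $N\ge4$ and $\alpha=x,z$,
\begin{equation}
\mu_{N,\beta}\biggl(\,\sum_{\br\in\T_N}[S^\alpha_\br]^2\ge(1-\delta)N^2\biggr)\ge\frac12-\frac12\,\e^{-\delta N/16}.
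\end{equation}
\item[(2)] There are translation-invariant ergodic Gibbs measures $\mu_\beta^x$ and $\mu_\beta^z$ such that $\E_{\mu_\beta^\alpha}([S^\alpha_\br]^2)\ge1-\delta$ for all $\br$ and $\alpha=x,z$.
\item[(3)] Every translation-invariant ergodic Gibbs measure $\mu$ satisfies $\E_\mu([S_\br^\alpha]^2)\in[0,\delta]\cup[1-\delta,1]$ for all $\br$ and $\alpha=x,z$.
\end{enumerate}
\end{theorem}

In~\cite{BK} the error term in (1) is an unspecified sequence tending to zero; otherwise the statement is the same.

\section{Technical ingredients}\label{S:tech}

From now on we absorb $J$ into $\beta$, so that $J=1$. We fix $\kappa:=\delta/8<1/8$ and write
\[
u_\br:=[S_\br^x]^2=1-[S_\br^z]^2.
\]
Every site meets two edges of each type. Completing squares, as in~\cite{BK}, thus shows that $\mu_{N,\beta}$ has density
\begin{equation}\label{E:density}
\frac1{Z_N}\prod_{e=\langle\br,\br'\rangle}\exp\Bigl\{-\frac\beta2\bigl(S_\br^{\alpha(e)}-S_{\br'}^{\alpha(e)}\bigr)^2\Bigr\}
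\end{equation}
with respect to $\prod_\br\nu(\dd\bS_\br)$, where $Z_N$ is the normalizing constant.

\subsection{Chessboard estimates}

We first split each edge at its midpoint by a standard Gaussian decoupling. This will let us use events attached to single sites, and hence tori of any even side. Since
\begin{equation}\label{E:gauss}
\e^{-\frac\beta2(a-b)^2}=\sqrt{2\beta/\pi}\int_{\mathbb R}\e^{-\beta(a-m)^2-\beta(b-m)^2}\,\dd m,
\end{equation}
$\mu_{N,\beta}$ is the spin marginal of the probability measure
\begin{equation}\label{E:P}
\P(\dd\bS,\dd m):=\frac{\e^{-\beta Q}}{Z_N}\prod_\br\nu(\dd\bS_\br)\prod_e\sqrt{2\beta/\pi}\,\dd m_e,
\qquad Q:=\sum_\br\sum_{e\ni\br}\bigl(S_\br^{\alpha(e)}-m_e\bigr)^2.
\end{equation}
Two things can go wrong at a site: its spin may be far from the axes, or far from an adjacent midpoint variable. Accordingly, let
\[
\Acal_\br^1:=\{\kappa<u_\br<1-\kappa\},\qquad
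\Acal_\br^2:=\bigl\{|S_\br^{\alpha(e)}-m_e|\ge\tfrac14\text{ for some }e\ni\br\bigr\},
\]
and let $\Acal_\br^0$ be the sure event. For a labeling $\ell\colon\T_N\to\{0,1,2\}$, put $p(\ell):=\P(\bigcap_\br\Acal_\br^{\ell(\br)})$ and let $|\ell|$ be the number of sites with a nonzero label. The next lemma is a case of the chessboard estimate, and its proof is the usual one~\cite{FILS}.

\begin{lemma}\label{L:chess}
Let $q>0$. If $p(\ell)\le q^{|\ell|}$ for the constant labelings $\ell\equiv1$ and $\ell\equiv2$, then $p(\ell)\le q^{|\ell|}$ for all $\ell$.
\end{lemma}

\begin{proof}
Cut $\T_N$ into two equal halves along a pair of opposite vertical, or horizontal, lines through midpoints of edges. The reflection in these lines preserves edge types. Given the variables $m_e$ on the cut edges, the two halves are independent under $\P$, and their laws are mirror images of each other. Let $\ell^+$ and $\ell^-$ be the reflection-symmetric labelings that agree with $\ell$ on the first and second half, respectively. If $f$ and $g$ are the conditional probabilities of the events that $\ell$ prescribes in the two halves, then
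\[
p(\ell)^2=(\E fg)^2\le\E f^2\,\E g^2=p(\ell^+)\,p(\ell^-).
\]
Also $2|\ell|=|\ell^+|+|\ell^-|$. Hence if $\ell$ maximizes $p(\ell)q^{-|\ell|}$, then so do $\ell^+$ and $\ell^-$.

If a maximizer is constant on an $a\times b$ rectangle, cutting along a vertical side of the rectangle gives a maximizer that is constant on a $\min\{2a,N\}\times b$ rectangle. The same applies to the other direction. Starting from a single site and iterating, we reach a constant maximizer. The maximum is therefore at most one.
\end{proof}

\subsection{Power counting}

The following lemma contains the mechanism behind the transition.

\begin{lemma}\label{L:power}
Let $\beta\ge\max\{16,1/\kappa\}$. For every even $N\ge4$, the hypothesis of Lemma~\ref{L:chess} holds with
\begin{equation}\label{E:q}
q:=\pi\e^{10}\beta^{7/16}\max\bigl\{(\kappa\beta)^{-15/32},\,2\e^{-\beta/32}\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
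We begin with a lower bound on $Z_N$. Restrict all spins to the half-circle $S^x>0$. On each $z$-plaquette, require that one designated spin has $|S^z|\le\beta^{-1/4}$ and that the other three $z$-components are within $\beta^{-1/2}$ of this one. These ranges lie in $[-1,1]$, and on the half-circle $\nu$ has density at least $1/(2\pi)$ in the variable $S^z$. So the restricted set has measure at least $\pi^{-4}\beta^{-7/4}$ per $z$-plaquette, that is, per four sites.

On this set $|S^z_\br|\le2\beta^{-1/4}$, and so $1\ge S_\br^x\ge[S_\br^x]^2\ge1-4\beta^{-1/2}$. The differences in \eqref{E:density} are thus at most $4\beta^{-1/2}$ on the $N^2$ edges of type $x$, and at most $2\beta^{-1/2}$ on the $N^2$ edges of type $z$. This gives
\begin{equation}\label{E:lower}
Z_N\ge\bigl(\pi^{-1}\e^{-10}\beta^{-7/16}\bigr)^{N^2}.
\end{equation}

Next let $\ell\equiv1$. Under $\nu$, either component $S^\alpha$ has density $1/(\pi\sqrt{1-s^2})$, which is at most $1/(\pi\sqrt\kappa)$ when $\kappa<s^2<1-\kappa$. For every real $b$ we thus have
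\[
\int_{\{\kappa<[S^x]^2<1-\kappa\}}\e^{-\frac\beta2(S^\alpha-b)^2}\,\nu(\dd\bS)\le\frac{\sqrt{2\pi/\beta}}{\pi\sqrt\kappa}\le(\kappa\beta)^{-1/2}.
\]
In \eqref{E:density}, keep only the factors on a spanning tree of $\T_N$ and bound the others by one. Integrating out one leaf at a time, we get
\begin{equation}\label{E:upper1}
Z_N\,p(\ell)\le(\kappa\beta)^{-(N^2-1)/2}\le(\kappa\beta)^{-15N^2/32},
\end{equation}
where the last step uses $N\ge4$ and $\kappa\beta\ge1$.

Finally let $\ell\equiv2$. On the corresponding event $Q\ge N^2/16$, so $\e^{-\beta Q}\le\e^{-\beta N^2/32}\e^{-\beta Q/2}$. By \eqref{E:gauss} with $\beta/2$ in place of $\beta$, integrating $\e^{-\beta Q/2}$ over the midpoint variables in \eqref{E:P} gives at most $\sqrt2$ for each of the $2N^2$ edges. Hence
\begin{equation}\label{E:upper2}
Z_N\,p(\ell)\le\bigl(2\e^{-\beta/32}\bigr)^{N^2}.
\end{equation}
Dividing \eqref{E:upper1} and \eqref{E:upper2} by \eqref{E:lower} proves the lemma.
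\end{proof}

Since $7/16<15/32$, the number $q$ tends to zero as $\beta\to\infty$.

\subsection{Good and bad edges}

Truncate $u_\br$ to the interval $[\kappa,1-\kappa]$ by setting
\[
w_\br:=\min\bigl\{\max\{u_\br,\kappa\},\,1-\kappa\bigr\}.
\]
An edge $\langle\br,\br'\rangle$ is \emph{good} if $w_\br=w_{\br'}$ and \emph{bad} otherwise. A set of edges is called bad if all its edges are bad.

\begin{prop}\label{P:bad}
For each $\epsilon>0$ there is $\beta_0=\beta_0(\epsilon,\kappa)$ such that, for $\beta\ge\beta_0$ and every finite set $A$ of edges,
\begin{equation}\label{E:bad}
\mu(A\text{ is bad})\le\epsilon^{|A|}.
\end{equation}
Here $\mu$ is either $\mu_{N,\beta}$, with $N\ge4$ even, or any translation-invariant Gibbs measure.
\end{prop}

\begin{proof}
Choose $\beta_0\ge\max\{16,1/\kappa\}$ so that $q\le1$ and $4q^{1/4}\le\epsilon$ for all $\beta\ge\beta_0$.

Consider the torus first. Suppose that $e$ is bad and that $\Acal^1$ occurs at neither endpoint. Then $u\le\kappa$ at one endpoint and $u\ge1-\kappa$ at the other, so the two values of $S^{\alpha(e)}$ differ by at least $\sqrt{1-\kappa}-\sqrt\kappa>1/2$. One of them is at distance at least $1/4$ from $m_e$. Thus every bad edge has an endpoint at which $\Acal^1$ or $\Acal^2$ occurs. There are $4^{|A|}$ ways to select an endpoint and one of these two events for each edge of $A$. Each selection involves at least $|A|/4$ distinct sites, and so has probability at most $q^{|A|/4}$ by Lemmas~\ref{L:chess} and~\ref{L:power}. This proves \eqref{E:bad} for $\mu_{N,\beta}$.

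Now let $\mu$ be a translation-invariant Gibbs measure. After a shift, $A$ lies in $\Lambda_L$ for some even $L\ge4$. Put $N:=kL$ and let $Y$ be the number of bad sets among the $k^2$ disjoint translates $A+L\bt$, $\bt\in\Lambda_k$. For $\lambda>0$, write $(1+\lambda)^Y=\prod_\bt(1+\lambda1_{\{A+L\bt\text{ is bad}\}})$, expand, and use the torus bound to get
\[
\E_{\mu_{N,\beta}}\bigl((1+\lambda)^Y\bigr)\le\bigl(1+\lambda\epsilon^{|A|}\bigr)^{k^2}.
\]
The Hamiltonian in $\Lambda_N$ with any boundary condition differs from $\Hcal_N$ by at most $6N$. So the marginal of $\mu$ on $\Lambda_N$ is at most $\e^{12\beta N}\mu_{N,\beta}$, and Jensen's inequality gives
\[
(1+\lambda)^{k^2\mu(A\text{ is bad})}\le\E_\mu\bigl((1+\lambda)^Y\bigr)\le\e^{12\beta kL}\bigl(1+\lambda\epsilon^{|A|}\bigr)^{k^2}.
\]
Take logarithms, divide by $\lambda k^2$, and let $k\to\infty$ and then $\lambda\downarrow0$. The result is \eqref{E:bad}.
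\end{proof}

\section{Proof of the main result}\label{S:proof}

What remains is a Peierls argument, which uses nothing about the model except \eqref{E:bad}. We run it in the box $\Lambda_N$, ignoring the edges that wrap around the torus, so that it serves in finite and infinite volume alike.

\begin{lemma}\label{L:Peierls}
There is $\epsilon=\epsilon(\kappa)>0$ with the following property. Let $N\ge2$ and let $w$ be a random real function on $\Lambda_N$ such that \eqref{E:bad} holds for all sets $A$ of edges of $\Lambda_N$. Then, with probability at least $1-\e^{-\kappa N/2}$, the function $w$ is constant off a set of at most $\kappa N^2$ sites.
\end{lemma}

\begin{proof}
Call two edges of $\Lambda_N$ adjacent if they lie on a common unit square, and call a nonempty connected set of edges a \emph{contour}. Let $\Gamma$ be the family of connected components of the set of bad edges. We first show that $w$ is constant off a set of at most
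\[
X:=\sum_{\gamma\in\Gamma}v(\gamma)\quad\text{sites},\qquad\text{where }v(\gamma):=\min\{|\gamma|,N\}^2.
\]

Fix $\gamma\in\Gamma$. Keep the increments of $w$ along the edges of $\gamma$ and replace all other increments by zero. On each unit square this either changes nothing or leaves four zeros, so the new increments sum to zero around the square. They are therefore the increments of a function $w^\gamma$ on $\Lambda_N$. If $|\gamma|<N$, the rows and columns that contain no edge of $\gamma$ form a connected grid, which misses at most $|\gamma|^2$ sites. The function $w^\gamma$ is constant on this grid, and we normalize it to vanish there. So, whatever the size of $\gamma$, the function $w^\gamma$ is nonzero on at most $v(\gamma)$ sites. As $w-\sum_{\gamma\in\Gamma}w^\gamma$ has zero increments, it is constant, and the claim follows.

Next we estimate $X$. Since $v(\gamma)/N\le|\gamma|$ and $\e^t-1\le t\e^t$,
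\[
a_\gamma:=\e^{v(\gamma)/N}-1\le N^{-1}|\gamma|^2\e^{|\gamma|}.
\]
Expanding $\e^{X/N}=\prod_{\gamma\in\Gamma}(1+a_\gamma)$ gives a sum over families of pairwise disjoint bad contours. By \eqref{E:bad}, a given disjoint family is bad with probability at most the product of $\epsilon^{|\gamma|}$ over its members. An edge is adjacent to at most six others, and a contour with $n$ edges can be traced by a walk of $2(n-1)$ steps, so there are at most $2N^2\,36^n$ such contours. Hence
\[
\E\bigl(\e^{X/N}\bigr)\le\prod_{\text{all contours }\gamma}\bigl(1+a_\gamma\epsilon^{|\gamma|}\bigr)
\le\exp\Bigl\{2N\sum_{n\ge1}n^2(36\,\e\,\epsilon)^n\Bigr\}\le\e^{\kappa N/2},
\]
provided $\epsilon$ is small enough in terms of $\kappa$. By Markov's inequality, $X>\kappa N^2$ has probability at most $\e^{-\kappa N/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $\epsilon$ from Lemma~\ref{L:Peierls} and $\beta_0$ from Proposition~\ref{P:bad}. Let $\beta\ge\beta_0$, let $\mu$ be $\mu_{N,\beta}$ or a translation-invariant Gibbs measure, and set $\bar u_N:=N^{-2}\sum_{\br\in\Lambda_N}u_\br$. The law of the spins in $\Lambda_N$ has a density, so the numbers $u_\br$ are almost surely distinct. The only values that $w$ can take more than once are thus $\kappa$ and $1-\kappa$. With the probability given in Lemma~\ref{L:Peierls}, we therefore have either $u_\br\le\kappa$ at all but $\kappa N^2$ sites, or $u_\br\ge1-\kappa$ at all but $\kappa N^2$ sites. It follows that
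\begin{equation}\label{E:gap}
\mu\bigl(\bar u_N\in[0,2\kappa]\cup[1-2\kappa,1]\bigr)\ge1-\e^{-\kappa N/2}.
\end{equation}

Let $\tau$ be the map that shifts a configuration by $(1,1)$ and exchanges the two components of every spin. The shift exchanges the two edge types, so $\tau$ is a symmetry of the model. On the torus it preserves $\mu_{N,\beta}$ and turns $\bar u_N$ into $1-\bar u_N$. The two intervals in \eqref{E:gap} are thus equally likely, and (1) follows because $\kappa=\delta/8$.

For (3), let $\mu$ be ergodic. By the ergodic theorem, as $N\to\infty$ through even values, $\bar u_N$ converges in probability to $\rho:=\frac14\sum_{\br\in\Lambda_2}\E_\mu(u_\br)$. By \eqref{E:gap}, either $\rho\le2\kappa$ or $1-\rho\le2\kappa$. In the first case $\E_\mu([S^x_\br]^2)\le4\rho\le\delta$ for all $\br$. In the second case $\E_\mu([S^z_\br]^2)\le4(1-\rho)\le\delta$ for all $\br$. Since $[S^x_\br]^2+[S^z_\br]^2=1$, this proves (3).

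For (2), recall that the translation-invariant Gibbs measures form a compact convex set, which is nonempty because it contains the limit points of $\mu_{N,\beta}$. Its extreme points are ergodic; see~\cite[Theorem~14.15]{Georgii}, applied with each $2\times2$ block regarded as one spin. So an ergodic Gibbs measure $\mu$ exists. Its image under $\tau$ is also an ergodic Gibbs measure, and it falls under the other of the two cases above. These two measures, suitably named, are $\mu^x_\beta$ and $\mu^z_\beta$.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

The spin-wave free energy computed in~\cite{BK} diverges logarithmically as the direction of the ground state approaches an axis. The bound \eqref{E:lower} is the elementary counterpart of this divergence: exactly on the axis, a quarter of the modes are no longer harmonic. Our argument needs such a positive density of soft modes. Where the selected states win only by a constant factor per site, as in~\cite{BCK,BCN}, bounds as crude as ours cannot identify them.

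We have treated the classical model with equal couplings. The companion results of~\cite{BK} on unequal couplings and on large quantum spins are not reproved here. Like the original proof, ours does not decide whether there are exactly two ergodic Gibbs measures, or how fast correlations decay in them.

\end{document}
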